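\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsq}{\hfill$\Box$}

\begin{document}

\title{\bf A short proof of the strong law\\ for frequently visited sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and Shi found the almost sure growth
rate of the time a symmetric transient random walk with finite variance
spends in the most visited translate of a finite set. We give a short proof
of their theorem. Both bounds come from one identity for the walk killed at
a geometric time, and no localization estimate is needed. The proof uses
neither symmetry nor moments, so the theorem holds for every irreducible
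transient random walk in $\Z^d$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Consider a transient random walk $X_n$, $n\geq 0$, in $\Z^d$, $d\geq 1$,
which is irreducible: every site is reached with positive probability.
Write $\PP^x$ for its law when $X_0=x$, and $\PP=\PP^0$. Its occupation
measure and Green's function are
\[
\mu^X_n(A)=\#\{0\leq j\leq n:\ X_j\in A\},\qquad
G(x)=\sum_{n=0}^\infty \PP(X_n=x).
\]
Fix a finite nonempty set $A\subset\Z^d$ and form the matrix
\begin{equation}\label{matrix}
G_A(x,y)=G(y-x),\qquad x,y\in A.
\end{equation}
Perron's theorem \cite[Section 8.2]{HJ} states that the spectral radius of a
square matrix with strictly positive entries is an eigenvalue, and has a
strictly positive eigenvector. Let $\Lambda_A$ be this largest eigenvalue
for $G_A$.

\begin{theorem}\label{theo-main}
For every irreducible transient random walk in $\Z^d$,
\begin{equation}\label{main}
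\lim_{n\to\infty}\sup_{x\in\Z^d}\frac{\mu^X_n(x+A)}{\log n}
=\lim_{n\to\infty}\max_{0\leq m\leq n}\frac{\mu^X_n(X_m+A)}{\log n}
=\frac{-1}{\log(1-1/\Lambda_A)}\qquad\text{a.s.}
\end{equation}
\end{theorem}

For the simple random walk in $d\geq3$ and $A=\{0\}$, this is due to
Erd\H os and Taylor \cite[Theorem 13]{ET}. Cs\'aki, F\"oldes, R\'ev\'esz,
Rosen and Shi \cite[Theorem 1.1]{CFRRS} proved (\ref{main}) for symmetric
walks in $d\geq 3$ with finite second moments whose steps generate the group
$\Z^d$. Such walks are irreducible, so their theorem is contained in Theorem
\ref{theo-main}. For the asymmetric Bernoulli walk, Cs\'aki, F\"oldes and
R\'ev\'esz \cite[Section 3]{CFR} treated two-point sets and noted that they
did not know the analogue for general $A$. Theorem \ref{theo-main} supplies
it.

The proof in \cite{CFRRS} first finds the law of $\mu^X_\infty(A)$ from its
moments and the spectral decomposition of $G_A$. A localization lemma then
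shows that $u$ visits to $A$ by time $u^6$ are, up to a constant, as likely
as $u$ visits in all. That step uses an exit time estimate, the decay of $G$
and a convolution bound.

We need neither of these two results, which say more than (\ref{main})
requires. If the path is cut after independent geometric times, the pieces
are independent copies of a killed walk. A killed walk is still Markov and
has a Green's function of its own. A single application of the strong Markov
property therefore gives the tail of the occupation time for a piece just as
it does for the whole path. The pieces give the lower bound in (\ref{main}),
and the whole path gives the upper bound.

The separate ingredients are classical. Applying the Borel--Cantelli lemma
to independent pieces of the path is the method of \cite{ET,CFRRS}, where the
pieces have deterministic lengths growing with $n$. Geometric decay governed
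by a Perron eigenvector is familiar from the theory of absorbing chains
\cite{DS}. Killing is a standard device in the study of occupation times;
see \cite{FP}. Our upper bound counts visits only forward in time, as is
done for single sites in \cite[Section 5]{AK} and \cite[Section 3.1]{LZ}.

The tail estimate is Lemma \ref{lem-tail} in Section \ref{sec-killed}. We
deduce Theorem \ref{theo-main} from it in Section \ref{sec-proof}, and
evaluate the limit for two-point sets in Section \ref{sec-ex}.

\section{Occupation measures of killed random walks}\label{sec-killed}

For $0<s\leq 1$, let $\zeta$ be a lifetime independent of $X$ with
$\PP(\zeta>n)=s^n$, $n\geq0$, and set
\[
J_s=\#\{0\leq n<\zeta:\ X_n\in A\},\qquad
G_s(x)=\sum_{n=0}^\infty s^n\,\PP(X_n=x).
\]
By irreducibility and transience, the matrix $(G_s(y-x))_{x,y\in A}$ has
strictly positive finite entries. Let $\lambda_s$ be its largest eigenvalue
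and $\phi$ a corresponding strictly positive eigenvector, extended by zero
outside $A$. The eigenvalue equation reads
\begin{equation}\label{eigen}
\E^a\sum_{n=0}^\infty s^n\phi(X_n)=\lambda_s\,\phi(a),\qquad a\in A.
\end{equation}
In particular $\lambda_s\geq G_s(0)>1$, so that
$\theta_s=-\log(1-1/\lambda_s)$ lies in $(0,\infty)$. When $s=1$ there is no
killing: $J_1=\mu^X_\infty(A)$, $\lambda_1=\Lambda_A$, and the constant in
(\ref{main}) is $1/\theta_1$.

\begin{lemma}\label{lem-tail}
For each $0<s\leq1$ and $x\in\Z^d$ there are constants $0<c\leq C<\infty$
such that
\begin{equation}\label{tail}
c\,e^{-\theta_s u}\leq \PP^x(J_s>u)\leq C\,e^{-\theta_s u},\qquad u\geq 0.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-tail}:}
Let $T_0,T_1,\ldots$ be the successive times $n\geq0$ at which $X_n\in A$,
with $T_k=\infty$ if there are at most $k$ of them. The event $\{J_s>k\}$ is
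$\{T_k<\zeta\}$. We weight it by $\phi$, setting
\[
v_k=\E^x\big[\phi(X_{T_k});\,T_k<\zeta\big]
=\E^x\big[s^{T_k}\phi(X_{T_k});\,T_k<\infty\big].
\]
Then
\begin{equation}\label{compare}
\frac{v_k}{\max_A\phi}\leq\PP^x(J_s>k)\leq\frac{v_k}{\min_A\phi}\,.
\end{equation}
Since $\phi$ vanishes outside $A$, the strong Markov property at $T_k$ and
(\ref{eigen}) give
\begin{equation}\label{key}
v_k+v_{k+1}+\cdots
=\E^x\Big[\sum_{n\geq T_k}s^n\phi(X_n);\,T_k<\infty\Big]
=\lambda_s v_k<\infty .
\end{equation}
Subtracting the same identity for $k+1$ leaves
$v_k=\lambda_s(v_k-v_{k+1})$. Hence
\[
v_k=v_0(1-1/\lambda_s)^k=v_0\,e^{-\theta_s k},
\]
and $v_0>0$ by irreducibility. Now take $k=\lfloor u\rfloor$ in
(\ref{compare}). \bsq

\section{Proof of Theorem \ref{theo-main}}\label{sec-proof}

Put
\[
L_n=\max_{0\leq m\leq n}\mu^X_n(X_m+A),\qquad
U_n=\sup_{x\in\Z^d}\mu^X_n(x+A).
\]
As $L_n\leq U_n$, it is enough to bound $L_n$ from below and $U_n$ from
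above.

We begin with the lower bound. Fix $0<s<1$ and $0<b<1/\theta_s$. Take
independent copies $\zeta_1,\zeta_2,\ldots$ of $\zeta$, independent of $X$,
and cut the path at the times $\sigma_0=0$,
$\sigma_i=\zeta_1+\cdots+\zeta_i$. The pieces
$(X_{\sigma_{i-1}+j}-X_{\sigma_{i-1}})_{0\leq j<\zeta_i}$ have independent
lifetimes and use disjoint sets of steps, so they are independent copies of
$(X_j)_{0\leq j<\zeta}$. Thus
\[
Z_i=\#\{\sigma_{i-1}\leq j<\sigma_i:\ X_j\in X_{\sigma_{i-1}}+A\},
\qquad i\geq1,
\]
are independent copies of $J_s$, and Lemma \ref{lem-tail} with $x=0$ gives
\[
\PP\Big(\max_{i\leq N}Z_i\leq b\log N\Big)
\leq\big(1-cN^{-b\theta_s}\big)^N\leq\exp\big(-cN^{1-b\theta_s}\big).
\]
These bounds have a finite sum. By the Borel--Cantelli lemma, almost surely
$\max_{i\leq N}Z_i>b\log N$ for all large $N$. Choose
$N=\lfloor(1-s)n/2\rfloor$. Since $\E\zeta=1/(1-s)$, the strong law of large
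numbers shows that $\sigma_N\leq n$ for all large $n$. So almost surely, for
all large $n$,
\[
L_n\geq\max_{i\leq N}Z_i>b\log N=b\log n+O(1).
\]
Let $b\uparrow1/\theta_s$ and then $s\uparrow1$, along sequences. We have
$G_s\uparrow G$ pointwise, and the spectral radius of a matrix is continuous
in its entries, so $\theta_s\to\theta_1$. Therefore
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{L_n}{\log n}\geq\frac1{\theta_1}\qquad\text{a.s.}
\end{equation}

We turn to the upper bound. Fix $b>1/\theta_1$, and for $m\geq0$ and
$a\in A$ let
\[
W_{m,a}=\#\{j\geq m:\ a+X_j-X_m\in A\}.
\]
This variable has the law of $J_1$ under $\PP^a$. By Lemma \ref{lem-tail} it
is almost surely finite, and
\[
\PP\big(W_{m,a}>b\log(m+1)\big)\leq C(m+1)^{-b\theta_1}.
\]
The sum over $m$ and $a$ converges. By the Borel--Cantelli lemma there is an
almost surely finite $K$ with $W_{m,a}\leq K+b\log(m+1)$ for all $m$ and $a$.

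If $\mu^X_n(x+A)>0$, the walk first enters $x+A$ at a time $m\leq n$, at a
point $X_m=x+a$ with $a\in A$. Then $W_{m,a}$ counts all its visits to
$x+A$. Hence $U_n\leq K+b\log(n+1)$ for every $n$, and letting
$b\downarrow1/\theta_1$ along a sequence,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{U_n}{\log n}\leq\frac1{\theta_1}\qquad\text{a.s.}
\end{equation}
Together, (\ref{lower}) and (\ref{upper}) give both limits in (\ref{main}).
\bsq

\section{Examples}\label{sec-ex}

Let $\gamma=1/G(0)$ be the probability of never returning to the origin, and
let $t_y=G(y)/G(0)$ be the probability of ever hitting $y\neq0$. For
$A=\{0,y\}$ the eigenvalues of $G_A$ are $G(0)\pm\sqrt{G(y)G(-y)}$, so the
limit in (\ref{main}) is
\begin{equation}\label{two}
-1\Big/\log\Big(1-\frac{\gamma}{1+\sqrt{t_y\,t_{-y}}}\Big).
\end{equation}
For a symmetric walk $t_y=t_{-y}$, and (\ref{two}) is the first formula of
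\cite[Theorem 1.2]{CFRRS}, now without the moment condition.

For the walk on $\Z$ with steps $+1$ and $-1$ of probabilities $p>q>0$, we
have $\gamma=1-2q$ and, for $y>0$, $t_y=1$ and $t_{-y}=(q/p)^y$. Then
(\ref{two}) becomes
\[
-1\Big/\log\frac{2q+(q/p)^{y/2}}{1+(q/p)^{y/2}}\,,
\]
in agreement with \cite[Theorem 3.2]{CFR}.

\end{document}
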